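\documentclass[10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{theobis}{Theorem 1 bis}

\newcommand{\R}{\mathbf R}
\newcommand{\M}{\widetilde{M}}
\newcommand{\D}{\partial\widetilde{M}}
\newcommand{\tm}{T^1M}
\newcommand{\ttm}{T^1\widetilde{M}}
\newcommand{\Om}{\widetilde{\Omega}}
\newcommand{\C}{\mathcal C}
\newcommand{\Hh}{\mathcal H}
\newcommand{\un}{\mathbf 1}
\newcommand{\hnu}{\widehat{\nu}}

\begin{document}

\title{A short proof of the uniqueness of quasi-invariant transverse measures for the horospherical foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
On a compact or convex-cocompact manifold of negative curvature with topologically mixing geodesic flow, a quasi-invariant transverse measure for the horospherical foliation is determined by its H\"older cocycle. We give an elementary proof of this theorem of Babillot--Ledrappier and Schapira. Bounded distortion shows that all the candidates project to one measure class on the limit set, and a convolution along the flow then shows that they are proportional. No symbolic coding, equilibrium state, equidistribution result or ergodic theorem is used.
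\end{abstract}

\noindent
{\bf AMS classification:} 37D40, 37C85, 37A20

\section{Introduction and statement of results}

Consider a complete manifold $M=\Gamma\backslash\M$ whose sectional curvature lies between two negative constants. The strong unstable manifolds of its geodesic flow form the \emph{horospherical foliation} $\mathcal W^{su}$ of $\tm$. A family $\mu=\{\mu_T\}$ of Borel measures on the transversals is called \emph{quasi-invariant with cocycle $\rho$} if
$$
\frac{d\zeta_*\mu_T}{d\mu_{T'}}(\zeta v)=e^{\rho(v,\zeta v)}
$$
for every holonomy map $\zeta:T\to T'$. Each H\"older map $f:\tm\to\R$ provides a cocycle $\rho^f$ and a transverse measure $\mu^f$ with this cocycle (see Section \ref{measures}). This paper is about the uniqueness of $\mu^f$.

For $f=0$, uniqueness goes back to Bowen and Marcus \cite{BM}. For general $f$ and compact $M$, it is due to Babillot and Ledrappier \cite{BL}. These two proofs rest on Markov partitions, as does the recent one of Carrasco and Rodriguez-Hertz \cite{CRH}. Schapira \cite{Sch} gave a geometric proof which includes convex-cocompact manifolds. It starts from the mixing of the equilibrium state of $f$ \cite{Bab} and the resulting equidistribution of horospherical balls, and combines them with continuity and covering lemmas in the style of Roblin \cite{Rob} and a duality formula for horospherical means. A more general version is in \cite[Chapter 10]{PPS}.

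Other routes are known for invariant measures. The short proofs of Coud\`ene \cite{Cou} and Schapira \cite{Sch2} again take the mixing of a measure as input. Choi and Kim \cite{CK} avoid it, and treat far more general groups: they show that an invariant measure is quasi-invariant under the flow, and then appeal to Patterson--Sullivan theory.

We work in the setting of \cite{Sch}.

\medskip
\noindent
{\bf Assumptions:} \emph{The nonwandering set $\Omega$ of the geodesic flow is compact and nonempty, and the flow is topologically mixing on $\Omega$.}

\medskip
\noindent
They always hold when $M$ is compact \cite{Eb}. Let $\mathcal E$ be the union of the leaves which meet $\Omega$; for compact $M$, it is all of $\tm$. We give a new proof of the main result of \cite{Sch}.

\begin{theo}\label{main}
Let $f:\tm\to\R$ be H\"older, let $\psi:\tm\to\R$ be Borel, and set $\rho(v,w)=\rho^f(v,w)+\psi(v)-\psi(w)$. Among the transverse measures $\mu$ carried by $\mathcal E$ for which $e^{-\psi}\mu$ is locally finite, those which are quasi-invariant with cocycle $\rho$ are exactly the constant multiples of $e^{\psi}\mu^f$.
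\end{theo}

If $\psi$ is locally bounded, the finiteness condition just says that $\mu$ is locally finite. Both this condition and the restriction to $\mathcal E$ are implicit in \cite{Sch}, and neither can be dropped (see the final remark).

As in \cite{Sch}, the theorem comes from a statement about the action of $\Gamma$ on the space $\Hh\simeq\D\times\R$ of horospheres. Let $\Lambda\subset\D$ be the limit set.

\begin{theobis}
Let $c:\Gamma\times\Lambda\to\R$ be a H\"older cocycle. Up to a multiplicative constant, there is exactly one nonzero Radon measure $\mu$ on $\Lambda\times\R$ such that
\begin{equation}\label{qi}
\mu(\gamma E)=\int_E e^{c(\gamma,\xi)}\,d\mu(\xi,s)\qquad\text{for all $\gamma\in\Gamma$ and all Borel sets $E$.}
\end{equation}
It is ergodic, and has the form $\hnu=e^{-\delta s}\,d\nu(\xi)\,ds$. For a cohomologous cocycle $c+\varphi\circ\gamma-\varphi$, with $\varphi$ Borel on $\Lambda\times\R$, the quasi-invariant measures $\mu$ such that $e^{-\varphi}\mu$ is Radon are the multiples of $e^{\varphi}\hnu$.
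\end{theobis}

The proof of uniqueness has two steps. First, we fix an interval $I$ and blow up a thin box $B\times I$ by an element of $\Gamma$. This shows that the measures $\mu(\,\cdot\times I)$ on $\Lambda$ are all equivalent, whatever the nonzero solution $\mu$ of \eqref{qi}. Second, we convolve $\mu$ in the variable $s$, and obtain an invariant density $F$ with respect to $\hnu$ which is continuous in $s$. If the set $\{F>a\}$ is not negligible, the restriction of $\hnu$ to it is again a solution. By the first step, this set is then dense in almost every line $\{\xi\}\times\R$, and this forces $F$ to be constant.

We put no measure on the leaves or on $\tm$. Apart from basic negatively curved geometry, the only tool quoted is the disintegration of a measure on a product. The argument depends on the compactness of $\Omega$, so it does not reach the generality of \cite{PPS} or \cite{CK}.

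The ingredients have classical sources. The first step is modelled on Sullivan's shadow lemma and his comparison of conformal measures \cite{Sul}. It uses the density of the leaves, a known fact \cite{Eb,Dal} which is also the starting point of \cite{BM}, and which we reprove. Smoothing by convolution is familiar from the Choquet--Deny theorem and from renewal theory \cite[Chapter XI]{Fel}. Existence is obtained by Patterson's method \cite{Pat}. What we believe to be new is the combination of the two steps above.

Section \ref{prelim} sets up the notation and constructs the measures. Uniqueness is proved in Section \ref{proofs}.

\section{Notations, preliminaries}\label{prelim}

\subsection{Geometry}

After rescaling the metric, the curvature is at most $-1$. Fix $o\in\M$. For $\xi\in\D$ and $t\ge0$, let $\xi_t$ be the point of the ray $[o,\xi)$ at distance $t$ from $o$. The Busemann cocycle is $\beta_\xi(x,y)=\lim_{z\to\xi}\,(d(x,z)-d(y,z))$. We write $\Phi^t$ for the geodesic flow, $\pi v$ for the base point of a vector $v$, and $v^\pm$ for the endpoints of its geodesic. The preimage of $\Omega$ in $\ttm$ is $\Om=\{v: v^\pm\in\Lambda\}$.

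Mixing prevents $\Gamma$ from being elementary, so $\Lambda$ is perfect. Since $\Omega$ is compact, $\Gamma$ is finitely generated, its word length is comparable to $|\gamma|:=d(o,\gamma o)$, and there is $R_0$ such that
$$
d(\xi_t,\Gamma o)\le R_0\qquad\text{for all $\xi\in\Lambda$ and $t\ge0$.}
$$

We use the visual distances $d_x$ on $\D$, for $x\in\M$ \cite{Bou}. They are bounded by $1$, they equal $1$ on the two ends of a geodesic through $x$, and they satisfy
\begin{equation}\label{conf}
d_o(\gamma\xi,\gamma\eta)=d_{\gamma^{-1}o}(\xi,\eta),\qquad
d_y(\xi,\eta)=e^{\frac12(\beta_\xi(x,y)+\beta_\eta(x,y))}\,d_x(\xi,\eta).
\end{equation}
In particular $d_y\le e^{d(x,y)}d_x$. The open ball of $(\Lambda,d_o)$ is denoted by $B(\xi,r)$.

Put $\sigma(\gamma,\xi)=\beta_\xi(o,\gamma^{-1}o)$. On $\Hh=\D\times\R$ we have the two commuting actions
$$
\gamma(\xi,s)=(\gamma\xi,\,s+\sigma(\gamma,\xi)),\qquad \tau_t(\xi,s)=(\xi,s+t).
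$$
The map $h(v)=(v^-,\beta_{v^-}(\pi v,o))$ from $\ttm$ to $\Hh$ is continuous and $\Gamma$-equivariant, and $h\circ\Phi^t=\tau_t\circ h$. Its fibres are the leaves of the lifted foliation. We set
$$
X=\Lambda\times\R=h(\Om),\qquad Q((\xi,s),r)=B(\xi,r)\times(s-r,s+r).
$$
The sets $Q(x,r)$ are the open balls of a distance on $X$, and $h^{-1}(X)$ is the preimage of $\mathcal E$.

\subsection{Cocycles and their measures}\label{measures}

A \emph{H\"older cocycle} is a map $c:\Gamma\times\Lambda\to\R$ such that $c(\gamma g,\xi)=c(\gamma,g\xi)+c(g,\xi)$ and each $c(\gamma,\cdot)$ is H\"older for $d_o$. The cocycle $\sigma$ is an example. Indeed, for fixed $\eta$, formula \eqref{conf} expresses $\sigma(\gamma,\cdot)$ as a locally Lipschitz function away from $\eta$.

Let $f:\tm\to\R$ be H\"older of exponent $\alpha\le 1$, and lift it to $\ttm$. With $v_{x,\xi}$ the unit vector at $x$ pointing to $\xi$, set
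$$
\rho^f_\xi(x,y)=\lim_{T\to\infty}\left(\int_0^{T+\beta_\xi(x,y)}f(\Phi^tv_{x,\xi})\,dt-\int_0^{T}f(\Phi^tv_{y,\xi})\,dt\right).
$$
Asymptotic rays approach each other exponentially, so the limit is reached with an error $O(e^{-\alpha T})$, locally uniformly. Thus $\rho^f_\xi(x,y)$ is continuous, $\Gamma$-invariant, and additive in $(x,y)$. It gives a cocycle for the foliation and a cocycle for the group:
$$
\rho^f(v,w)=\rho^f_{v^-}(\pi v,\pi w)\quad\text{if }h(v)=h(w),\qquad
c^f(\gamma,\xi)=\rho^f_\xi(\gamma^{-1}o,o).
$$
We do not assume $f$ symmetric; the other orientation convention amounts to replacing $f$ by $v\mapsto f(-v)$.

It is well known that $c^f$ is H\"older, and we recall why. Fix $\gamma$, take nearby $\xi,\eta\in\Lambda$, and truncate the integrals at $T=-\frac12\log d_o(\xi,\eta)$. For $x\in\{o,\gamma^{-1}o\}$ and $t\le T+|\gamma|$, comparison with the hyperbolic plane shows that $\Phi^tv_{x,\xi}$ and $\Phi^tv_{x,\eta}$ are at distance $O(e^td_o(\xi,\eta))=O(e^{-T})$. As $\sigma(\gamma,\cdot)$ is Lipschitz and $f$ is bounded along these rays, $c^f(\gamma,\xi)-c^f(\gamma,\eta)=O(Te^{-\alpha T})$.

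Given a H\"older cocycle $c$, let $\C$ be the cone of Radon measures on $X$ satisfying \eqref{qi}. Since $c$ does not depend on $s$, \emph{the translations $\tau_t$ preserve $\C$}. The next proposition says that $\C\neq\{0\}$. It is classical for $c=c^f$ \cite{Led,PPS}; see \cite{BCZZ} for more general cocycles. We include a proof for completeness.

\begin{prop}\label{exist}
There are $\delta\in\R$ and a probability $\nu$ on $\Lambda$ such that $\gamma^{-1}_*\nu=e^{c(\gamma,\cdot)+\delta\sigma(\gamma,\cdot)}\nu$ for all $\gamma\in\Gamma$. Consequently $\hnu=e^{-\delta s}\,d\nu(\xi)\,ds$ belongs to $\C$.
\end{prop}

\begin{proof}
Take a probability $\lambda$ on $\Lambda$ without atoms, and put $b(g)=\int c(g,\cdot)\,d\lambda$. If $go\to\xi$ and $g^{-1}o\to\xi'$, then $g\eta\to\xi$ for all $\eta\ne\xi'$. Hence
$$
b(\gamma g)-b(g)=\int c(\gamma,g\eta)\,d\lambda(\eta)\longrightarrow c(\gamma,\xi)\qquad\text{as }go\to\xi,
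$$
while $|g|-|\gamma g|\to\sigma(\gamma,\xi)$. The cocycle identity gives $b(g)=O(|g|)$, so the series $\sum_g e^{b(g)-t|g|}$ has a finite critical exponent $\delta$. For $j\ge1$ let
$$
\omega_j(g)=\exp\Big(b(g)-\delta|g|+\tfrac1j\min(|g|,\,2N_j-|g|)\Big).
$$
The sum $Z_j=\sum_g\omega_j(g)$ is finite, and it tends to infinity with $N_j$. Choose $N_j$ so that $Z_j\ge j$. Let $\nu$ be a weak limit point, on the compact set $\Gamma o\cup\Lambda$, of the probabilities giving mass $\omega_j(g)/Z_j$ to $go$. It is carried by $\Lambda$, since $\omega_j(g)$ is bounded for fixed $g$. Finally, $\log(\omega_j(\gamma g)/\omega_j(g))$ is within $|\gamma|/j$ of $b(\gamma g)-b(g)+\delta(|g|-|\gamma g|)$. This function of $go$ extends continuously to $\Lambda$ by $c(\gamma,\cdot)+\delta\sigma(\gamma,\cdot)$, whence the formula for $\gamma^{-1}_*\nu$.
\end{proof}

For $c=c^f$, the measure $\mu^f$ is defined on the weak stable manifolds $T$ of $\ttm$ by
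\begin{equation}\label{muf}
d\mu^f_T(v)=e^{-\rho^f_{v^-}(o,\pi v)}\,d\hnu(h(v)).
\end{equation}
This is the formula of \cite{Sch}, where $(\delta,\nu)$ consists of the pressure and the Patterson measure of $f$. Theorem 1 bis will show that there is no other possible pair.

\section{Comparison of measures, Proofs of Theorems \ref{main} and 1 bis}\label{proofs}

A H\"older cocycle $c$ is fixed throughout this section.

\subsection{Blowing up a thin box}

All the geometry we need is in the following lemma. It says that a box of width $e^{-n}$ can be brought to unit size, at the cost of a translation by $n$.

\begin{lem}\label{blow}
Let $R\ge R_0$ and $r>0$. There are $C,\varepsilon>0$ such that, for all $x=(\xi,s)\in X$, all integers $n\ge1$ and all $\gamma\in\Gamma$ with $d(\gamma^{-1}o,\xi_n)\le R$:
\begin{itemize}
\item[(a)] $|c(\gamma,\eta)-c(\gamma,\xi)|\le C$ and $|\sigma(\gamma,\eta)-n|\le C$ for all $\eta\in B(\xi,2e^{-n})$;
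\item[(b)] the image of $B(\xi,e^{-n})\times(s-r,s+r)$ under $\tau_{-n}\gamma$ contains $Q(\tau_{-n}\gamma x,\varepsilon)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\gamma_0=\mathrm{id},\gamma_1,\dots,\gamma_n=\gamma$ with $d(\gamma_k^{-1}o,\xi_k)\le R$. The elements $g_k=\gamma_{k+1}\gamma_k^{-1}$ lie in the finite set $\{g:|g|\le 2R+1\}$, and $c(\gamma,\eta)=\sum_{k<n}c(g_k,\gamma_k\eta)$. By \eqref{conf}, $d_o(\gamma_k\xi,\gamma_k\eta)\le e^{k+R}d_o(\xi,\eta)$. Summing a geometric series, and doing the same for $\sigma$, we find $C_0,\theta>0$, depending only on $c$ and $R$, such that for all $\eta\in\Lambda$
\begin{equation}\label{dist}
|c(\gamma,\eta)-c(\gamma,\xi)|+|\sigma(\gamma,\eta)-\sigma(\gamma,\xi)|\le C_0\,\big(e^nd_o(\xi,\eta)\big)^\theta .
\end{equation}
Since $|\sigma(\gamma,\xi)-n|=|\beta_\xi(\xi_n,\gamma^{-1}o)|\le R$, this proves (a).

For (b), choose $\varepsilon$ with $2e^R\varepsilon<1$ and $\varepsilon+C_0(2e^R\varepsilon)^\theta<r$. Suppose that $\tau_{-n}\gamma(\eta,u)\in Q(\tau_{-n}\gamma x,\varepsilon)$, that is,
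$$
d_o(\gamma\xi,\gamma\eta)<\varepsilon,\qquad |u-s+\sigma(\gamma,\eta)-\sigma(\gamma,\xi)|<\varepsilon .
$$
Let $y=\xi_n$, and let $\xi^*\in\D$ be the other end of the geodesic through $o$ and $\xi$. We have $d_y(\xi,\eta)<e^R\varepsilon<\frac12$ and $d_y(\xi,\xi^*)=1$, so $d_y(\xi^*,\eta)>\frac12$. Since $\beta_\xi(o,y)=n=-\beta_{\xi^*}(o,y)$, formula \eqref{conf} gives
$$
e^nd_o(\xi,\eta)=d_o(\xi^*,\eta)\,\frac{d_y(\xi,\eta)}{d_y(\xi^*,\eta)}\le 2e^R\varepsilon<1 .
$$
Thus $\eta\in B(\xi,e^{-n})$, and $|u-s|<r$ by \eqref{dist}.
\end{proof}

Next comes the density of the leaves, which is where topological mixing enters.

\begin{lem}\label{minimal}
If $U\subset X$ is open and nonempty, then $\Gamma U=X$.
\end{lem}

\begin{proof}
Choose $r>0$ and nonempty relatively compact open sets $V,W\subset\Om$ such that $Q(h(v),r)\subset U$ for all $v\in V$, and $\Gamma W=\Om$. Take $R\ge R_0$ such that the base points of $V\cup W$ are within $R/2$ of $o$, and let $\varepsilon$ be given by Lemma \ref{blow}. Cover $W$ by finitely many nonempty open sets $W_i\subset W$ whose images under $h$ have diameter less than $\varepsilon$.

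By mixing, there is an integer $n\ge1$, with $e^{-n}<r$, such that for each $i$ we can find $v\in V$ and $\gamma\in\Gamma$ with $w=\gamma\Phi^{-n}v\in W_i$. Put $\xi=v^-$. The distance between asymptotic rays does not increase, so
$$
d(\gamma^{-1}o,\xi_n)\le d(o,\pi w)+d(\pi\Phi^{-n}v,\xi_n)\le d(o,\pi w)+d(\pi v,o)\le R .
$$
Lemma \ref{blow}(b), with $x=h(v)$, yields $\tau_{-n}\gamma U\supset Q(h(w),\varepsilon)\supset h(W_i)$. So the $\Gamma$-invariant set $\tau_{-n}\Gamma U$ contains $h(W)$, and therefore equals $X$.
\end{proof}

\subsection{Projections to the limit set}

Let $K\subset X$ be compact and $U\subset X$ open and nonempty. By Lemma \ref{minimal}, finitely many translates $gU$ cover $K$. So \eqref{qi} gives $\mu(K)\le C_{K,U}\,\mu(U)$, with a constant independent of $\mu\in\C$. In particular, nonzero elements of $\C$ have full support. Now let $U$ run through a finite cover of $K$ by balls of radius $\varepsilon/2$. Each $Q(z,\varepsilon)$ with $z\in K$ contains one of them. We obtain $\kappa=\kappa(K,\varepsilon)>0$ such that
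\begin{equation}\label{harnack}
\mu(Q(z,\varepsilon))\ge\kappa\,\mu(K)\qquad\text{for all $\mu\in\C$ and $z\in K$.}
\end{equation}

\begin{prop}\label{compare}
Let $\mu,\mu'\in\C$ be nonzero and let $I=(s-r,s+r)$, with $r>0$. Then the measures $p=\mu(\,\cdot\times I)$ and $p'=\mu'(\,\cdot\times I)$ on $\Lambda$ are equivalent.
\end{prop}

\begin{proof}
Let $C,\varepsilon$ be given by Lemma \ref{blow} for $R=R_0$. Set
$$
K=\Lambda\times[s-r-C,\,s+r+C],\qquad m_n=\mu(\tau_nK),\qquad m'_n=\mu'(\tau_nK).
$$
These numbers are positive and finite. Given $\xi\in\Lambda$ and $n\ge1$, pick $\gamma$ with $d(\gamma^{-1}o,\xi_n)\le R_0$. By (a), $\gamma$ sends $B(\xi,2e^{-n})\times I$ into $\tau_nK$, and it multiplies the measure of subsets of this box by $e^{c(\gamma,\xi)}$, up to a factor between $e^{-C}$ and $e^C$. Hence
$$
p(B(\xi,2e^{-n}))\le e^{C-c(\gamma,\xi)}\,m_n .
$$
By (b), $\gamma(B(\xi,e^{-n})\times I)$ contains $\tau_nQ(z,\varepsilon)$, where $z=\tau_{-n}\gamma(\xi,s)\in K$. Applying \eqref{harnack} to $(\tau_{-n})_*\mu'\in\C$, we get
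$$
p'(B(\xi,e^{-n}))\ge\kappa\,e^{-C-c(\gamma,\xi)}\,m'_n .
$$
The term $c(\gamma,\xi)$ cancels in the quotient: with $L=e^{2C}/\kappa$,
$$
p(B(\xi,2e^{-n}))\le L\,\frac{m_n}{m'_n}\;p'(B(\xi,e^{-n}))\qquad\text{for all $\xi\in\Lambda$, $n\ge 1$.}
$$

Let $A\subset\Lambda$ be compact, and let $A_n$ be its $e^{-n}$-neighbourhood. Take a maximal subset of $A$ whose points are at mutual distance at least $2e^{-n}$. The balls of radius $2e^{-n}$ around these points cover $A$, and those of radius $e^{-n}$ are disjoint. Summing gives the first inequality below. The second is the same one for $A=\Lambda$, with $\mu$ and $\mu'$ exchanged:
$$
p(A)\le L\,\frac{m_n}{m'_n}\,p'(A_n),\qquad p'(\Lambda)\le L\,\frac{m'_n}{m_n}\,p(\Lambda).
$$
Multiply them and let $n\to\infty$. We get $p(A)\,p'(\Lambda)\le L^2\,p'(A)\,p(\Lambda)$. By inner regularity $p\ll p'$, and by symmetry $p'\ll p$.
\end{proof}

\subsection{Proofs of the theorems}

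\begin{proof}[Proof of Theorem 1 bis]
Let $\hnu\in\C$ be given by Proposition \ref{exist}. Proposition \ref{compare}, with $\mu'=\hnu$, says that for every nonzero $\mu\in\C$, every nonempty bounded open interval $I$ and every Borel set $A\subset\Lambda$,
\begin{equation}\label{null}
\mu(A\times I)=0\iff\nu(A)=0 .
\end{equation}

Fix a nonzero $\mu\in\C$. By \eqref{null}, we may disintegrate it over $\nu$, one slab $\Lambda\times[k,k+1)$ at a time. This gives a Borel family of Radon measures $\mu_\xi$ on $\R$ with $d\mu(\xi,s)=d\mu_\xi(s)\,d\nu(\xi)$. For $\phi\ge0$ continuous with compact support on $\R$, the measure $\mu_\phi=\int\phi(t)\,(\tau_t)_*\mu\,dt$ belongs to $\C$, and Fubini's theorem gives
$$
\mu_\phi=F\,\hnu,\qquad F(\xi,s)=e^{\delta s}\int\phi(s-u)\,d\mu_\xi(u).
$$
The function $F$ is finite, and continuous in $s$. As $\mu_\phi$ and $\hnu$ both satisfy \eqref{qi}, we have $F\circ\gamma=F$ almost everywhere, for each $\gamma\in\Gamma$.

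Let $a<\operatorname{ess\,sup}F$. Then $\un_{\{F>a\}}\hnu$ is a nonzero element of $\C$. For an open interval $I$ with rational endpoints, it gives no mass to $A_I\times I$, where
$$
A_I=\{\xi\in\Lambda:\ F(\xi,\cdot)\le a\text{ on }I\}.
$$
By \eqref{null}, $\nu(A_I)=0$. If $\xi$ lies in none of the countably many sets $A_I$, then $F(\xi,\cdot)>a$ on a dense subset of $\R$, so $F(\xi,\cdot)\ge a$ everywhere. Thus $F\ge a$ almost everywhere, for every $a<\operatorname{ess\,sup}F$. This means that $F$ is almost everywhere constant, so $\mu_\phi$ is a multiple of $\hnu$. When $\phi$ runs through an approximate identity, $\mu_\phi$ converges vaguely to $\mu$. Hence $\mu$ is a multiple of $\hnu$.

If $E$ is an invariant set, then $\un_E\hnu\in\C$ is a multiple of $\hnu$; so $\hnu$ is ergodic. Finally, a measure $\mu$ has cocycle $c+\varphi\circ\gamma-\varphi$ if and only if $e^{-\varphi}\mu$ has cocycle $c$, which gives the last assertion.
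\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $\mu$ by $e^{-\psi}\mu$, we may take $\psi=0$. Lift a locally finite transverse measure carried by $\mathcal E$ to a $\Gamma$-invariant family $\{\mu_T\}$ on $\ttm$. It is determined by its values on the weak stable manifolds $T=\{v:v^+=\eta\}$, and $h$ maps each of these homeomorphically onto $(\D\setminus\{\eta\})\times\R$. The holonomies between them are the maps which preserve $h$.

For $v,w$ on one leaf, $\rho^f(v,w)=\rho^f_{v^-}(o,\pi w)-\rho^f_{v^-}(o,\pi v)$. So $\{\mu_T\}$ has cocycle $\rho^f$ if and only if the measures $e^{\rho^f_{v^-}(o,\pi v)}d\mu_T(v)$ are holonomy invariant, that is, if and only if
$$
d\mu_T(v)=e^{-\rho^f_{v^-}(o,\pi v)}\,d\widehat\mu(h(v))
$$
for a single Radon measure $\widehat\mu$ on $X$. Moreover,
$$
\rho^f_{\gamma v^-}(o,\gamma\pi v)=c^f(\gamma,v^-)+\rho^f_{v^-}(o,\pi v),
$$
so such a family is $\Gamma$-invariant if and only if $\widehat\mu$ satisfies \eqref{qi} with $c=c^f$. By Theorem 1 bis, this happens exactly when $\widehat\mu$ is a multiple of $\hnu$. In view of \eqref{muf}, the theorem follows.
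\end{proof}

\noindent
{\bf Remark:} The support and finiteness conditions are needed already for $c=0$. If $\xi\notin\Lambda$, the orbit of $(\xi,s)$ is closed and discrete in $\Hh$, and its counting measure is an invariant Radon measure. Next, let $O\subset X$ be an orbit, and let $\varphi$ vanish outside $O$ and satisfy $\sum_{x\in O}e^{\varphi(x)}<\infty$. Then $\hnu$ and the measure with mass $e^{\varphi(x)}$ at each $x\in O$ are mutually singular Radon measures, and both have cocycle $\varphi\circ\gamma-\varphi$.

\begin{thebibliography}{99}

\bibitem{Bab} M. Babillot, \emph{On the mixing property for hyperbolic systems}, Israel J. Math. 129 (2002), 61--76.

\bibitem{BL} M. Babillot, F. Ledrappier, \emph{Geodesic paths and horocycle flow on abelian covers}, in Lie groups and ergodic theory (Mumbai, 1996), Tata Inst. Fund. Res. Stud. Math. 14 (1998), 1--32.

\bibitem{BCZZ} P.-L. Blayac, R. Canary, F. Zhu, A. Zimmer, \emph{Patterson--Sullivan theory for coarse cocycles}, arXiv:2404.09713.

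\bibitem{Bou} M. Bourdon, \emph{Structure conforme au bord et flot g\'eod\'esique d'un CAT$(-1)$-espace}, Enseign. Math. 41 (1995), 63--102.

\bibitem{BM} R. Bowen, B. Marcus, \emph{Unique ergodicity for horocycle foliations}, Israel J. Math. 26 (1977), 43--67.

\bibitem{CRH} P. D. Carrasco, F. Rodriguez-Hertz, \emph{Rigidity of equilibrium states and unique quasi-ergodicity for horocyclic foliations}, arXiv:2304.13384.

\bibitem{CK} I. Choi, D. M. Kim, \emph{Invariant measures on the space of measured laminations for subgroups of mapping class group}, arXiv:2510.23256.

\bibitem{Cou} Y. Coud\`ene, \emph{A short proof of the unique ergodicity of horocyclic flows}, Contemp. Math. 485 (2009), 85--89.

\bibitem{Dal} F. Dal'bo, \emph{Topologie du feuilletage fortement stable}, Ann. Inst. Fourier 50 (2000), 981--993.

\bibitem{Eb} P. Eberlein, \emph{Geodesic flows on negatively curved manifolds II}, Trans. Amer. Math. Soc. 178 (1973), 57--82.

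\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its applications}, vol. II, 2nd ed., Wiley, 1971.

\bibitem{Led} F. Ledrappier, \emph{Structure au bord des vari\'et\'es \`a courbure n\'egative}, S\'emin. Th\'eor. Spectr. G\'eom. (Grenoble) 13 (1994--1995), 97--122.

\bibitem{Pat} S. J. Patterson, \emph{The limit set of a Fuchsian group}, Acta Math. 136 (1976), 241--273.

\bibitem{PPS} F. Paulin, M. Pollicott, B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

\bibitem{Rob} T. Roblin, \emph{Ergodicit\'e et \'equidistribution en courbure n\'egative}, M\'em. Soc. Math. Fr. 95 (2003).

\bibitem{Sch} B. Schapira, \emph{On quasi-invariant transverse measures for the horospherical foliation of a negatively curved manifold}, Ergodic Theory Dynam. Systems 24 (2004), 227--255; arXiv:math/0207043.

\bibitem{Sch2} B. Schapira, \emph{A short proof of unique ergodicity of horospherical foliations on infinite volume hyperbolic manifolds}, Confluentes Math. 8 (2016), 165--174.

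\bibitem{Sul} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

\end{thebibliography}

\end{document}
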